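\documentclass[11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[OT2,T1]{fontenc}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\newtheorem*{main}{Theorem 4.1}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

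\begin{document}

\title[Duality for N\'eron class groups]{On the duality theorem for N\'eron class groups of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety with finite Tate-Shafarevich group over a global field $F$. Gonz\'alez-Avil\'es showed that the N\'eron $S$-class group of $A$ is dual to a group of unramified local torsors under the dual variety $B$. We give a short proof, valid in every characteristic. It rests on Tate's local duality and on one application of the Poitou-Tate theorem to the finite group scheme $B_n$, for an explicit $n$. It uses neither the Cassels-Tate pairing nor the Cassels-Tate dual exact sequence, and it involves no passage to a limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be dual abelian varieties over a global field $F$, and fix a finite set $S$ of primes of $F$ which includes the archimedean ones. For $v\notin S$, denote by $k(v)$ the residue field at $v$ and by $\Phi_v(A)$, $\Phi_v(B)$ the component groups of the N\'eron models at $v$. The groups
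\[
M=\bigoplus_{v\notin S}\Phi_v(A)(k(v))\qquad\text{and}\qquad
N=\bigoplus_{v\notin S}H^1(k(v),\Phi_v(B))
\]
are finite, since only primes of bad reduction contribute. Grothendieck's pairings on the component groups add up to a pairing
\begin{equation}\label{pairing}
[-,-]\colon M\times N\to\Q/\Z .
\end{equation}
The \emph{N\'eron $S$-class group} of $A$ is the cokernel of the reduction map:
\[
C_{A,F,S}=\Coker\,[\,\rho\colon A(F)\to M\,].
\]
The group $H^1(k(v),\Phi_v(B))$ is the unramified part of $H^1(F_v,B)$; see \eqref{unr}. We therefore view $N$ as a subgroup of $\bigoplus_{\text{all }v}H^1(F_v,B)$, with zero components at the primes of $S$, and put
\begin{equation}\label{c1}
C^1_{B,F,S}=\{\,y\in N:\ \text{some $\xi\in H^1(F,B)$ has $\xi_v=y_v$ for all $v$}\,\}.
\end{equation}
These groups were introduced by Gonz\'alez-Avil\'es. Our aim is a simpler proof of his duality theorem \cite[Theorem 4.9]{GA2}, which reads as follows.

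\begin{main}
If $\Sha^1(A)$ is finite, then \eqref{pairing} induces a perfect pairing of finite groups
\[
C_{A,F,S}\times C^1_{B,F,S}\to\Q/\Z .
\]
\end{main}

We know of two earlier proofs. The one in \cite{GA2} uses flat cohomology with compact support to prove a duality theorem for open subgroups of the N\'eron models, and then compares that duality with the Cassels-Tate pairing. A much shorter one, which also covers infinite $\Sha^1(A)$, is given in \cite[Theorem 2.5]{GA3}. There the global work is done by the generalized Cassels-Tate dual exact sequence of Gonz\'alez-Avil\'es and Tan \cite{GT}. To get this sequence from local duality and global duality for finite group schemes, they compute a compactly supported $H^2$ of an abelian scheme, take limits over both the level and the open subscheme of the base, and use the injectivity of localization on the pro-Selmer group. Both proofs also quote McCallum's work \cite{McC} on Grothendieck's pairing.

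We too start from local duality and global duality for finite group schemes, in the forms (T) and (PT) of Section 2, but we need none of the intermediate theorems just listed. The reason is that $N$ is finite, so that one level suffices. Suppose that $m$ kills $N$ and $e$ kills $\Sha^1(A)$, and let $n=me$. The local points attached to an $n$-Selmer class are then congruent modulo $m$ to a rational point. Hence an element of $N$ orthogonal to $A(F)$ is orthogonal to the $n$-Selmer group. Extending one character and applying (PT) to $B_n$ produces the required global torsor. The two facts about Grothendieck's pairing that we need are proved from its definition in Section 3.

The techniques are classical. The global step is a form of the argument in \cite[Lemma I.6.15]{Mi}, which goes back to Cassels and Tate. Other forms of it are \cite[Lemma 4.4]{GA2} and \cite[Theorem 4.2]{Ce2}. The idea of reaching the theorem through the compatibility of Grothendieck's and Tate's pairings is already in \cite{GA3}. Our contribution is the short route from these ideas to the theorem. No result of \cite{GA2}, \cite{GA3}, \cite{GT} or \cite{McC} is assumed.

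\begin{remark}
The set $S$ may be empty if $F$ is a function field. The adelic definition of $C_{A,F,S}$ in \cite[\S3]{GA2} agrees with the one above. Indeed, by Lang's theorem and Hensel's lemma, $\Phi_v(A)(k(v))$ is the quotient of $A(F_v)$ by the integral points of the identity component of the N\'eron model.
\end{remark}

\section{Preliminaries}

Cohomology of group schemes is fppf cohomology; for a smooth group over a field it is Galois cohomology. We write $X_n$ for the kernel of multiplication by $n$ on $X$. For an abelian group $X$ we write $X^D=\Hom(X,\Q/\Z)$ and call its elements \emph{characters}. No continuity is required, and since $\Q/\Z$ is divisible, every character of a subgroup extends to $X$. Unless otherwise indicated, $v$ runs over all primes of $F$. We use the invariant maps $\inv_v\colon\Br(F_v)\to\Q/\Z$ and the reciprocity law of class field theory: $\sum_v\inv_v(c_v)=0$ for $c\in\Br(F)$.

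Let $K$ be a field containing $F$. For $n\geq1$ we have the exact Kummer sequence
\begin{equation}\label{kummer}
A(K)\xrightarrow{\ n\ }A(K)\xrightarrow{\ \delta_n\ }H^1(K,A_n)\xrightarrow{\ \iota_n\ }H^1(K,A)_n\to0,
\end{equation}
and likewise for $B$. We drop the subscripts of $\delta$ and $\iota$ when the level is clear.

Let $W$ be the Poincar\'e biextension of $(A,B)$ by $\Gm$. Its fiber over $a\in A(K)$ is an extension
\[
0\to\Gm\to W_a\to B_K\to0,
\]
with connecting map $\partial_a\colon H^1(K,B)\to\Br(K)$. \emph{Tate's pairing} is
\[
\langle-,-\rangle_v\colon A(F_v)\times H^1(F_v,B)\to\Q/\Z,\qquad
\langle a,y\rangle_v=\inv_v(\partial_a y).
\]
We use the same symbol when $A$ and $B$ are interchanged. Of the local duality theorem of Tate and Milne \cite[Corollary I.3.4, Remark I.3.7 and Theorem III.7.8]{Mi}, we need only the following half.

\begin{itemize}
\item[(T)] \emph{For every prime $v$, every character of $H^1(F_v,B)$ equals $\langle a,-\rangle_v$ for some $a\in A(F_v)$. The same holds with $A$ and $B$ interchanged.}
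\end{itemize}

The Weil pairing makes $A_n$ and $B_n$ Cartier duals. Cup product followed by $\inv_v$ thus gives a pairing
\[
(-,-)_v\colon H^1(F_v,A_n)\times H^1(F_v,B_n)\to\Q/\Z .
\]
Its relation to Tate's pairing is standard, and we recall the reason.

\begin{lemma}\label{weil}
For $a\in A(F_v)$, $b\in B(F_v)$, $x\in H^1(F_v,A_n)$ and $z\in H^1(F_v,B_n)$,
\[
(\delta a,z)_v=\pm\langle a,\iota z\rangle_v\qquad\text{and}\qquad
(x,\delta b)_v=\pm\langle b,\iota x\rangle_v .
\]
The signs depend only on conventions, and not on $v$.
\end{lemma}

\begin{proof}
An fppf-local solution of $na'=a$ identifies $W_a$ with the pullback of $W_{a'}$ along $n\colon B\to B$, and so splits $W_a$ over $B_n$. By the definition of the Weil pairing, adding $t\in A_n$ to $a'$ changes this splitting by the homomorphism $B_n\to\Gm$ attached to $t$. Thus $\delta a$ is the class of the torsor of splittings of $W_a|_{B_n}$. The connecting map of a locally split extension is, up to a universal sign, the cup product with that class. This gives the first formula. The second follows by interchanging $A$ and $B$, which changes $(-,-)_v$ at most by a universal sign.
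\end{proof}

Suppose that $B$ extends to an abelian scheme $\mathscr B$ over the ring of integers $\mathscr O_v$ of $F_v$. Then $\mathscr B(\mathscr O_v)=B(F_v)$, and $H^1(\mathscr O_v,\mathscr B)=0$ by Lang's theorem and Hensel's lemma. By the Kummer sequence over $\mathscr O_v$, the image of $H^1(\mathscr O_v,\mathscr B_n)$ in $H^1(F_v,B_n)$ is therefore $\delta B(F_v)=\Ker\iota$. So the usual restricted product of the groups $H^1(F_v,B_n)$ is
\[
P^1(B_n)=\Big\{(z_v)\in\prod_vH^1(F_v,B_n):\ \iota z_v=0\text{ for almost all }v\Big\}.
\]
It contains the image of $H^1(F,B_n)$, because a torsor over $F$ spreads out. The same remarks apply to $A$. The following statement is the exactness at the middle term of the Poitou-Tate sequence, which holds for every finite commutative $F$-group scheme. See \cite[Theorem I.4.10]{Mi} for number fields, \cite[\S4]{GA1} for function fields, or \cite[Theorem 5.1]{Ce1} for both.

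\begin{itemize}
\item[(PT)] \emph{Let $n\geq1$. A family $(z_v)\in P^1(B_n)$ comes from $H^1(F,B_n)$ if and only if $\sum_v(x_v,z_v)_v=0$ for every $x\in H^1(F,A_n)$.}
\end{itemize}

\section{Component groups and Selmer groups}

Fix $v\notin S$. Let $L$ be the maximal unramified extension of $F_v$, let $\ord\colon L^*\to\Z$ be its valuation, and let $\sigma$ be the Frobenius element of $\Gamma=\Gal(L/F_v)$. We regard $\Phi_v(A)$ and $\Phi_v(B)$ as finite $\Gamma$-modules $\Phi$ and $\Phi'$, and we denote the reduction maps $A(L)\to\Phi$ and $B(L)\to\Phi'$ by a bar. By \cite[Proposition I.3.8]{Mi}, reduction and inflation give
\begin{equation}\label{unr}
H^1(\Gamma,\Phi')\xleftarrow{\ \sim\ }H^1(\Gamma,B(L))\hookrightarrow H^1(F_v,B).
\end{equation}
This is the identification used to define \eqref{c1}.

We recall the definition of Grothendieck's pairing $g\colon\Phi\times\Phi'\to\Q/\Z$ from \cite[VIII, \S7, and IX, 1.2]{SGA7}; see also \cite[\S4]{Bo}. The biextension $W$ extends canonically to a biextension of the N\'eron models of $A$ and $B$ over $\mathscr O_v$ by the N\'eron model of $\Gm$. Its pushout along the valuation is the pullback of a biextension of the component groups by $\Z$. By definition, $g$ is the pairing for which this last biextension is
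\[
\{(\alpha,\beta,q)\in\Phi\times\Phi'\times\Q:\ q\bmod\Z=g(\alpha,\beta)\}.
\]
(The opposite sign convention replaces \eqref{pairing} by its negative, which does not affect the theorem.)

Now take points with values in the ring of integers of $L$. For the three N\'eron models, and hence for the extended biextension, these are the $L$-points of the generic fiber. The coordinate $q$ therefore defines a $\Gamma$-invariant function $w\colon W(L)\to\Q$. It is additive for both partial group laws, satisfies $w(tu)=\ord(t)+w(u)$ for $t\in L^*$, and reduces modulo $\Z$ to $g(\bar a,\bar b)$ on the fiber over $(a,b)$.

The $v$-component of \eqref{pairing} is the cup product defined by $g$, followed by evaluation at $\sigma$. In terms of cocycles,
\[
[\alpha,y]_v=g(\alpha,y(\sigma))\qquad(\alpha\in\Phi^\Gamma,\ y\in H^1(\Gamma,\Phi')).
\]

\begin{proposition}\label{compare}
For $a\in A(F_v)$ and $y\in H^1(\Gamma,\Phi')$, we have $\langle a,y\rangle_v=[\bar a,y]_v$.
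\end{proposition}

\begin{proof}
The function $w$ gives a commutative diagram of $\Gamma$-modules
\[
\xymatrix{
0\ar[r]&L^*\ar[r]\ar[d]^{\ord}&W_a(L)\ar[r]\ar[d]^{w}&B(L)\ar[r]\ar[d]^{b\,\mapsto\, g(\bar a,\bar b)}&0\\
0\ar[r]&\Z\ar[r]&\Q\ar[r]&\Q/\Z\ar[r]&0,}
\]
whose top row is exact by Hilbert's Theorem 90. Let $d\colon H^1(\Gamma,\Q/\Z)\to H^2(\Gamma,\Z)$ be the connecting isomorphism of the bottom row. Then $d^{-1}\ord(\partial_ay)$ is the homomorphism $\tau\mapsto g(\bar a,y(\tau))$. On $H^2(\Gamma,L^*)$, the map $\inv_v$ is by definition $d^{-1}\circ\ord$ followed by evaluation at $\sigma$ \cite[XIII, \S3]{Se}. Hence $\inv_v(\partial_ay)=g(\bar a,y(\sigma))$.
\end{proof}

\begin{corollary}\label{perfect}
Each $[-,-]_v$ is perfect, and hence so is \eqref{pairing}.
\end{corollary}

\begin{proof}
A character of $H^1(\Gamma,\Phi')$ extends to $H^1(F_v,B)$, so by (T) and the proposition it has the form $[\bar a,-]_v$. Thus $\Phi^\Gamma\to H^1(\Gamma,\Phi')^D$ is onto, and
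\[
\#\,\Phi^\Gamma\ \geq\ \#H^1(\Gamma,\Phi')=\#\big(\Phi'/(\sigma-1)\Phi'\big)=\#\,(\Phi')^\Gamma .
\]
Interchanging $A$ and $B$ gives the opposite inequality, so the surjection is bijective.
\end{proof}

\begin{remark}
Both statements are known from McCallum's paper \cite{McC}, where perfectness is likewise deduced from Tate's duality. The function $w$ is N\'eron's local symbol in the biextension form of Mazur and Tate \cite{MT}. For the link between N\'eron's symbol and $g$, see Bosch and Lorenzini \cite[\S4]{BL}.
\end{remark}

We return to the global field. The Selmer group $\Sel_n(A)$ is the kernel of
\begin{equation}\label{lambda}
\lambda\colon H^1(F,A_n)\to\bigoplus_vH^1(F_v,A),\qquad x\mapsto(\iota x_v)_v .
\end{equation}
If $x\in\Sel_n(A)$, then $\iota x$ lies in $\Sha^1(A)=\Ker\,[H^1(F,A)\to\prod_vH^1(F_v,A)]$, and by \eqref{kummer} each $x_v$ has the form $\delta a_v$ with $a_v\in A(F_v)$. The next lemma is the only point at which the hypothesis on $\Sha^1(A)$ enters.

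\begin{lemma}\label{selmer}
Let $m,e\geq1$ with $e\,\Sha^1(A)=0$, and let $n=me$. Let $x\in\Sel_n(A)$ and write $x_v=\delta_na_v$. Then there is a point $a\in A(F)$ such that $a_v-a\in mA(F_v)$ for all $v$.
\end{lemma}

\begin{proof}
The commutative diagram
\[
\xymatrix{
0\ar[r]&A_n\ar[r]\ar[d]^{e}&A\ar[r]^{n}\ar[d]^{e}&A\ar[r]\ar@{=}[d]&0\\
0\ar[r]&A_m\ar[r]&A\ar[r]^{m}&A\ar[r]&0}
\]
shows that $\iota_me_*=e\,\iota_n$ and $e_*\delta_n=\delta_m$. By the first identity $\iota_m(e_*x)=0$, so $e_*x=\delta_ma$ for some $a\in A(F)$. By the second, $\delta_ma_v=e_*x_v=\delta_ma$ in $H^1(F_v,A_m)$. Now apply \eqref{kummer}.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}
If $\Sha^1(A)$ is finite, then \eqref{pairing} induces a perfect pairing of finite groups
\[
C_{A,F,S}\times C^1_{B,F,S}\to\Q/\Z .
\]
\end{theorem}

\begin{proof}
By Corollary \ref{perfect}, it suffices to show that $C^1_{B,F,S}$ is the annihilator of $\rho(A(F))$ in $N$. Let $y\in N$. Since $y_v=0$ for $v\in S$, Proposition \ref{compare} gives
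\begin{equation}\label{sum}
[\rho(a),y]=\sum_v\langle a,y_v\rangle_v\qquad(a\in A(F)).
\end{equation}
If $y$ comes from $\xi\in H^1(F,B)$, the right-hand side is the sum of the local invariants of $\partial_a\xi\in\Br(F)$, which is zero.

Conversely, suppose that \eqref{sum} vanishes for every $a\in A(F)$. Choose $m,e\geq1$ with $mN=0$ and $e\,\Sha^1(A)=0$, and put $n=me$. By \eqref{kummer} we may write $y_v=\iota z_v$ with $z_v\in H^1(F_v,B_n)$, taking $z_v=0$ whenever $y_v=0$. Define a character of $H^1(F,A_n)$ by
\[
\chi(x)=\sum_v(x_v,z_v)_v .
\]
This character vanishes on $\Sel_n(A)$. Indeed, let $x\in\Sel_n(A)$, and let $a_v$ and $a$ be as in Lemma \ref{selmer}. By Lemma \ref{weil}, and because $my_v=0$,
\[
\pm\chi(x)=\sum_v\langle a_v,y_v\rangle_v=\sum_v\langle a,y_v\rangle_v=0 .
\]

Thus $\chi$ factors through the image of the map $\lambda$ of \eqref{lambda}. Extend it from this image to a character of $\bigoplus_vH^1(F_v,A)$, with components $\psi_v$. By (T) and Lemma \ref{weil}, there are points $b_v\in B(F_v)$ such that $\psi_v\circ\iota=(-,\delta b_v)_v$ on $H^1(F_v,A_n)$. The family $(z_v-\delta b_v)$ lies in $P^1(B_n)$, since $\iota(z_v-\delta b_v)=y_v$. For every $x\in H^1(F,A_n)$ it satisfies
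\[
\sum_v(x_v,z_v-\delta b_v)_v=\chi(x)-\sum_v\psi_v(\iota x_v)=0 .
\]
By (PT), it comes from a class $\zeta\in H^1(F,B_n)$. Then $\xi=\iota\zeta\in H^1(F,B)$ has $\xi_v=y_v$ for all $v$, so $y\in C^1_{B,F,S}$.
\end{proof}

\begin{remarks}
(a) It is enough that the $\ell$-primary part of $\Sha^1(A)$ be finite for each prime $\ell$ dividing $\#M$. In that case take $m=\#M=\#N$, and let $e$ be a power of $m$ which kills these parts. The proof of Lemma \ref{selmer} only needs $e$ to kill $\Sha^1(A)_n$.

(b) The construction of $\xi$ uses only that $y$ has finite order and is orthogonal to $A(F)$ under Tate's pairings. It thus proves directly the one piece of the dual exact sequence of Cassels \cite{Ca} and Tate on which the theorem depends.

(c) The same argument gives the unconditional duality of \cite{GA3}. Let $m=\#M$. For each multiple $n$ of $m$, let $I_n\subset M$ be the image of $\Sel_n(A)$ under $x\mapsto(\bar a_v)_{v\notin S}$, where $x_v=\delta a_v$. If $y\in N$ annihilates $I_n$, then $\chi$ vanishes on $\Sel_n(A)$, and the last paragraph of the proof shows that $y\in C^1_{B,F,S}$. Conversely, let $y$ come from $\xi$. Then $\xi=\iota_n\zeta$ for some multiple $n$ of $m$, and the reciprocity law for the classes $x\cup\zeta$ shows that $y$ annihilates $I_n$. Hence, with no hypothesis on $\Sha^1(A)$, the group $C^1_{B,F,S}$ is dual to $M/\bigcap_nI_n$. Since Selmer groups are finite, $\bigcap_nI_n$ is the image of $\varprojlim_n\Sel_n(A)$, and we recover \cite[Theorem 2.5]{GA3}.
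\end{remarks}

\end{document}
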